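\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^{d-1}}
\newcommand{\En}{\mathcal E}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Two-phase flows without hidden boundaries]{Solutions without hidden boundaries for a Navier--Stokes/Mullins--Sekerka system with an arbitrarily weak nonlocal attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes/Mullins--Sekerka system and the Mullins--Sekerka flow in two and three dimensions. We add to the surface energy a nonlocal attraction of lower order, whose strength and range may be arbitrarily small. We prove that the time-discrete approximations then lose no area in the limit, which is the hypothesis of Luckhaus and Sturzenhecker. For all data of finite energy we obtain global $BV$ solutions that satisfy the sharp energy inequality. At almost every time their interface is a $C^{1,1/5}$ hypersurface outside a closed set of zero area. In the plane a generic H\"older continuous potential can replace the nonlocal term.
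\end{abstract}
\maketitle

\section{Introduction}

Two incompressible viscous fluids of equal density fill the torus $\Omega=\R^d/\mathbb Z^d$, $d=2,3$. They occupy regions $\Omega^\pm(t)$, separated by an interface $\Gamma(t)$, and $\chi$ denotes the characteristic function of $\Omega^+$. Let $n$ be the normal pointing into $\Omega^+$. The normal velocity $V$, the mean curvature $H$ and the jump $[\cdot]$ are taken with respect to $n$. The velocity $v$, the pressure $p$ and the chemical potential $\mu$ are governed by
\begin{alignat}{2}
\partial_tv+v\cdot\nabla v-\dive T&=0,\quad \dive v=0&\qquad&\text{in }\Omega^\pm(t),\label{m1}\\
\Delta\mu&=0&&\text{in }\Omega^\pm(t),\\
-[T]n&=\mu n,\quad [v]=0,\quad[\mu]=0&&\text{on }\Gamma(t),\\
V&=n\cdot v-[n\cdot\nabla\mu]&&\text{on }\Gamma(t),\\
\mu&=H+H_K&&\text{on }\Gamma(t).\label{m5}
\end{alignat}
Here $T=\nu(\chi)Dv-pI$, with viscosities $\nu(0),\nu(1)>0$ and the symmetric gradient $Dv$. Mobility and surface tension are normalized to one, and
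\[
H_K(x)=\mathrm{p.v.}\int_{\R^d}K(z)\bigl(1-2\chi(x+z)\bigr)\,dz .
\]
The interfacial energy is $\En=P+J$, where $P$ is the perimeter and
\[
J(\chi)=\frac12\int_\Omega\int_{\R^d}K(z)|\chi(x+z)-\chi(x)|\,dz\,dx .
\]
Smooth solutions satisfy
\[
\frac d{dt}\Bigl(\frac12\|v\|_{L^2}^2+\En(\chi)\Bigr)=-\int_\Omega\bigl(\nu(\chi)|Dv|^2+|\nabla\mu|^2\bigr)\,dx .
\]
For $K=0$ this is the model of Abels and R\"oger \cite{AR}. Setting $v=0$ and omitting the momentum balance gives the Mullins--Sekerka flow.

The central difficulty in the existence theory is that sheets of approximating interfaces can collapse onto each other. They leave a \emph{hidden boundary}, which carries tension but cannot be read off from $\chi$. Luckhaus and Sturzenhecker \cite{LS} constructed $BV$ solutions of the Mullins--Sekerka flow under the hypothesis that no area is lost in this way. R\"oger \cite{R} and Abels and R\"oger \cite{AR} did without the hypothesis by weakening the Gibbs--Thomson law \eqref{m5}. Building on Sch\"atzle \cite{Sch}, they define the curvature through a varifold that may contain hidden boundary. The solutions of Hensel and Stinson \cite{HS} satisfy a sharp dissipation inequality, again for a varifold.

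Hidden boundaries are absent as long as a classical solution exists \cite{FHLS,FJM}. For the Stefan problem, Luckhaus \cite{L} excluded them by a minimality property that degenerates in the quasi-static case. We know of no result that excludes them for a Mullins--Sekerka type flow with general data and for large times.

We show that an arbitrarily weak attraction is enough. We assume that $K\in C^1(\R^d\setminus\{0\})$ is even and nonnegative, and that
\begin{equation}\label{K}
K(z)+|z||\nabla K(z)|\le C_K|z|^{-d-s},\qquad K(z)\ge c_K|z|^{-d-s}\ \text{ for }|z|\le r_K,
\end{equation}
with $\frac{19}{20}\le s<1$ and any $C_K,c_K,r_K>0$. The kernel may have arbitrarily small constants and support. The functional $J$ is of lower order: it is continuous under $L^1$ convergence with bounded perimeter, so the energy bound gives no new compactness. The gain comes from \eqref{m5}, because a film of thickness $\delta$ feels a disjoining pressure of order $\delta^{-s}$.

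Our main result is the following. The notation is explained in Section~\ref{s2}.

\begin{theorem}\label{main}
Let $d=2,3$, $T>0$, and let $K$ satisfy \eqref{K}. Let $v_0\in L^2_\sigma$ and $\chi_0\in BV(\Omega;\{0,1\})$ with $m_0=\int_\Omega\chi_0\in(0,1)$. Then there are
\begin{gather*}
v\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_\sigma),\qquad \mu\in L^2(0,T;H^1),\\
\chi\in L^\infty(0,T;BV(\Omega;\{0,1\}))
\end{gather*}
with the following properties.
\begin{enumerate}
\item For all smooth $\varphi,\psi$ vanishing at $t=T$, with $\dive\varphi=0$,
\begin{gather}
\int_{\Omega_T}\bigl(-v\cdot\partial_t\varphi+(v\cdot\nabla v+\chi\nabla\mu)\cdot\varphi+\nu(\chi)Dv:D\varphi\bigr)=\int_\Omega v_0\cdot\varphi(0),\label{ns}\\
\int_{\Omega_T}\chi(\partial_t\psi+v\cdot\nabla\psi)+\int_\Omega\chi_0\psi(0)=\int_{\Omega_T}\nabla\mu\cdot\nabla\psi.\label{ms}
\end{gather}
\item For almost all $t$ and all $\eta\in C^1(\Omega;\R^d)$,
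\begin{equation}\label{gt}
\int_\Omega(\dive\eta-n\cdot D\eta\,n)\,d|\nabla\chi|+\delta J(\chi)(\eta)=\int_\Omega\chi\dive(\mu\eta)\,dx .
\end{equation}
\item For $t_1=0$ and almost all $t_1>0$, and for almost all $t_2>t_1$,
\begin{equation}\label{ei}
\Bigl[\tfrac12\|v\|_{L^2}^2+\En(\chi)\Bigr]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\bigl(\nu(\chi)|Dv|^2+|\nabla\mu|^2\bigr)\le0 .
\end{equation}
\item For almost all $t$, the set $\supp|\nabla\chi(t)|$ is an embedded $C^{1,1/5}$ hypersurface outside a closed $\Ha$-null set.
\end{enumerate}
Every limit of the time-discrete approximations of Section~\ref{s3} has these properties, and along the convergent sequence
\begin{equation}\label{ec}
\int_0^T\bigl|P(\chi^h(t))-P(\chi(t))\bigr|\,dt\to0 .
\end{equation}
The same holds for the Mullins--Sekerka flow, that is, with $v\equiv0$ and without \eqref{ns}.
\end{theorem}

\begin{remark}
No varifold appears in the theorem. Equation \eqref{gt} is the $BV$ formulation of \cite{LS}, and \eqref{ec} is the hypothesis made there. Both follow from a compactness theorem for surfaces with $H+H_K$ given by a bounded family in $H^1(\Omega)$, Theorem~\ref{comp}. That theorem assumes neither stability nor a restriction on the multiplicity. It is false for $K=0$, as the slabs $\{|x_d|<1/k\}$ show. For $d=3$ there are even surfaces of constant mean curvature one that converge to a double plane \cite{GB}.
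\end{remark}

\begin{remark}
We do not settle the existence of $BV$ solutions for the unperturbed energy $P$. Nor do we treat the classical model with zero mobility, for which see \cite{A}. Our estimates degenerate as $K\to0$, and the range of $s$ is not optimized. For $d=2$ the appendix shows that the conclusions also hold with $K=0$, if a generic H\"older continuous function of $x$ is added to \eqref{m5}.
\end{remark}

\begin{remark}
The proof combines several known techniques. Sch\"atzle \cite{Sch} used monotonicity and the Alexandrov--Bakelman--Pucci estimate for curvatures given by an ambient Sobolev function. Improvement of flatness by contact sets follows Savin \cite{Sa}. Caffarelli, Roquejoffre and Savin \cite{CRS} observed that a bound for the nonlocal curvature at a contact point controls the set in measure. We also use the doubling of variables of Ishii and Lions \cite{IL}. The interaction of sheets of stable nonlocal minimal surfaces is studied in \cite{CDSV}.

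The difficulty here is that the nonlocal term disappears under blow-up, so the argument of \cite{CRS} does not apply. We use the local term to bring two hypothetical sheets close enough for the attraction to dominate.
\end{remark}

Section~\ref{s2} collects notation and quoted results, and Section~\ref{s3} constructs the time-discrete solutions. The compactness theorem is proved in Section~\ref{s4}, and Theorem~\ref{main} in Section~\ref{s5}. The appendix treats rough potentials in the plane.

\section{Notation and Preliminaries}\label{s2}

Sets and functions on $\Omega$ are identified with their periodic lifts. We write $x=(x',x_d)$ and $\Omega_T=\Omega\times(0,T)$. The index $\sigma$ marks spaces of solenoidal fields. Distributions of mean zero carry the Hilbert norm $\|\Delta u\|_*=\|\nabla u\|_{L^2}$. We denote by $BV_{m_0}$ the set of $\chi\in BV(\Omega;\{0,1\})$ with $\int_\Omega\chi=m_0$, and we put $P(\chi)=|\nabla\chi|(\Omega)$ and $n=\nabla\chi/|\nabla\chi|$.

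\subsection{The nonlocal energy}
Since $\int_\Omega|\chi(x+z)-\chi(x)|\,dx\le\min\{|z|P(\chi),2\|\chi\|_{L^1}\}$, we have for characteristic functions
\begin{equation}\label{int}
J(\chi)\le C\|\chi\|_{L^1}^{1-s}P(\chi)^s,\qquad |J(\sigma)-J(\chi)|\le J(|\sigma-\chi|).
\end{equation}
A change of variables gives the first variation
\begin{multline}\label{dJ}
\delta J(\chi)(\eta)=\frac12\int_\Omega\int_{\R^d}|\chi(x+z)-\chi(x)|\Bigl[K(z)\bigl(\dive\eta(x)+\dive\eta(x+z)\bigr)\\+\nabla K(z)\cdot\bigl(\eta(x+z)-\eta(x)\bigr)\Bigr]dz\,dx .
\end{multline}
The bracket is at most $C\|D\eta\|_\infty|z|^{-d-s}$ in modulus. Hence $|\delta J(\chi)(\eta)|\le C\|D\eta\|_\infty P(\chi)^s$, and both $J$ and $\delta J(\cdot)(\eta)$ are continuous under $L^1$ convergence with bounded perimeter.

For $0<\eps<1$ let $K_\eps(z)=K(z)\zeta(|z|/\eps)$, where $\zeta$ is smooth and increases from $0$ on $[0,\frac12]$ to $1$ on $[1,\infty)$. Let $J_\eps$ and $H_\eps$ be the corresponding energy and curvature. The bounds above hold uniformly in $\eps$, and $0\le J-J_\eps\le C\eps^{1-s}P$.

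Call a set $G$ \emph{balanced at $x$} if, for almost every $z$, exactly one of the points $x\pm z$ lies in $G$. An example is a set which on each of a family of annuli partitioning $\R^d\setminus\{x\}$ agrees with some half-space through $x$. As $K_\eps$ is even, for $\chi=\chi_E$ and any such $G$,
\begin{equation}\label{bal}
H_\eps(x)=2\int_{G\setminus E}K_\eps(y-x)\,dy-2\int_{E\setminus G}K_\eps(y-x)\,dy .
\end{equation}

\subsection{Quoted results}
We use the following theorems.

\emph{Almost minimizers} \cite{T}. Let $d\le7$ and $0<\alpha<\frac12$. Suppose that $P(E;B_r)\le P(F;B_r)+\Lambda r^{d-1+2\alpha}$ whenever $r\le R$ and $E\triangle F\Subset B_r$. Then $\partial E$ is a $C^{1,\alpha}$ hypersurface. If sets $E_j$ satisfy this with the same constants and converge to $E$ in $L^1$, then so does $E$. In that case $\partial E_j\ni x_j\to x$ implies $x\in\partial E$ and $n_j(x_j)\to n(x)$.

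\emph{Trace inequality} \cite{MZ}. If a measure on $\Omega$ satisfies $\vartheta(B_r)\le\Lambda r^{d-1}$ for all balls, then $\int|\phi|\,d\vartheta\le C\Lambda\|\phi\|_{W^{1,1}}$ for continuous $\phi\in W^{1,1}(\Omega)$.

\emph{Reshetnyak's theorem} \cite[Theorem 2.39]{AFP}. If $\chi_k\to\chi$ in $L^1$ and $P(\chi_k)\to P(\chi)$, then the first integral in \eqref{gt} converges.

\emph{Upper limits.} By the compactness of $\Gamma$-convergence \cite{DM}, functions $g_k$ that are locally uniformly bounded above have a subsequence with an upper semicontinuous \emph{upper limit} $g$, possibly taking the value $-\infty$. This means that $\limsup g_k(\xi_k)\le g(\xi)$ whenever $\xi_k\to\xi$, and that $g_k(\xi_k)\to g(\xi)$ for some such sequence. Lower limits are defined symmetrically. Recall that $g$ is subharmonic if $\Delta\phi\ge0$ at each finite strict local maximum of $g-\phi$, for all smooth $\phi$.

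\section{Time-discrete approximation}\label{s3}

We use the scheme of \cite{LS,AR} with $\En$ in place of $P$. Given $\tilde\chi\in BV_{m_0}$, $\tilde v\in H^1_\sigma$ and $\tau>0$, put $b=\dive(\tilde\chi\tilde v)$ and
\[
F^\tau(\sigma)=\En(\sigma)+\frac1{2\tau}\|\sigma-\tilde\chi+\tau b\|_*^2,\qquad\sigma\in BV_{m_0}.
\]

\begin{lemma}\label{step}
$F^\tau$ has a minimizer. For each minimizer $\chi$ there is $\mu\in H^1$ that satisfies \eqref{gt} and
\begin{equation}\label{dms}
\frac{\chi-\tilde\chi}\tau+b=\Delta\mu,\qquad\|\mu\|_{H^1}\le C(1+\|\nabla\mu\|_{L^2}).
\end{equation}
The constant depends only on $K$, $m_0$ and a bound for $P(\chi)$.
\end{lemma}

We call such a pair $(\chi,\mu)$ a \emph{minimizing pair}.

\begin{proof}
We argue as in \cite[Lemma 3.3]{AR}. The direct method gives a minimizer. The equation in \eqref{dms} determines $\mu$ up to a constant, and \eqref{gt} is the Euler--Lagrange equation if this constant is chosen as the multiplier of the volume constraint. Let $\chi_\delta$ be a mollification of $\chi$ at scale $\delta$, and let $\xi=\nabla\Delta^{-1}(\chi_\delta-m_0)$. For suitable $\delta$, depending on $m_0$ and $P(\chi)$,
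\begin{equation}\label{xi}
\int_\Omega\chi\dive\xi\ge m_0(1-m_0)-\delta P(\chi)\ge c>0,\qquad\|\xi\|_{C^1}\le C .
\end{equation}
Taking $\eta=\xi$ in \eqref{gt} bounds the mean of $\mu$.
\end{proof}

The next lemma allows us to work with $C^2$ surfaces. For a set $E$ with $C^1$ boundary let
\[
\omega(E,t)=\sup\{|n(x)-n(y)|:x,y\in\partial E,\ |x-y|\le t\}.
\]

\begin{lemma}\label{smooth}
Let $(\chi,\mu)$ be a minimizing pair. For small $\eps$ there are open sets $E_\eps$ with $C^2$ boundary and functions $u_\eps\in H^1\cap C^0$ such that $H+H_\eps=u_\eps$ on $\partial E_\eps$. As $\eps\to0$, the functions $\chi_\eps=\chi_{E_\eps}$ converge to $\chi$ in $L^1$, and
\[
P(\chi_\eps)\to P(\chi),\qquad u_\eps\to\mu\text{ in }H^1,\qquad\omega(E_\eps,\sqrt\eps)\to0 .
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\tau,\tilde\chi,\tilde v$, but not on $\eps$. Let $\chi_\eps$ minimize $F^\tau-J+J_\eps+\|\cdot-\chi\|_*^2$ in $BV_{m_0}$. Comparison with $\chi$ shows that $\chi_\eps\to\chi$ and $P(\chi_\eps)\to P(\chi)$. The Euler--Lagrange equation is \eqref{gt} for $J_\eps$, with a potential that solves
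\[
\Delta u_\eps=\frac{\chi_\eps-\tilde\chi}\tau+b+2(\chi_\eps-\chi).
\]
Testing with $\xi$ from \eqref{xi} and using Reshetnyak's theorem, we find that the means converge. Thus $u_\eps\to\mu$ in $H^1$. Since $\tilde v\in L^6$, the $u_\eps$ are bounded in $W^{1,6}\subset C^{1/2}$.

Let $\sigma$ be a characteristic function with $P(\sigma)\le P(\chi_\eps)$ and $\ell=\|\sigma-\chi_\eps\|_{L^1}$ small. By \eqref{xi}, moving $\sigma$ along the flow of $\xi$ for a time $O(\ell)$ restores the volume $m_0$. This changes $P(\sigma)$, $J_\eps(\sigma)$, and $\sigma$ in $L^1$, by $O(\ell)$. The quadratic terms of the resulting competitor exceed those of $\chi_\eps$ by at most $C\ell$, because $u_\eps$ is bounded and $\|\cdot\|_*\le C\|\cdot\|_{L^2}$. Hence
\[
P(\chi_\eps)\le P(\sigma)+J(|\sigma-\chi_\eps|)+C\ell .
\]
If $\sigma-\chi_\eps$ is compactly supported in a small ball $B_r$, then \eqref{int} yields
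\[
P(\chi_\eps;B_r)\le P(\sigma;B_r)+Cr^{d(1-s)}P(\chi_\eps;B_r)^s+Cr^d .
\]
This inequality is trivially true also if $P(\sigma)>P(\chi_\eps)$. Removing balls from $E_\eps$ gives $P(\chi_\eps;B_r)\le Cr^{d-1}$, so the error terms are at most $Cr^{d-s}$. The $E_\eps$ are therefore almost minimizers with uniform constants. This gives $C^{1,\alpha}$ regularity, and the convergence of the normals gives $\omega(E_\eps,\sqrt\eps)\to0$. Finally $u_\eps-H_\eps$ is H\"older continuous, so $\partial E_\eps$ is of class $C^2$ by Schauder theory.
\end{proof}

Fix $h>0$. We start from $\chi_0$ and from $v_0^h\in H^1_\sigma$ with $v_0^h\to v_0$ in $L^2$ and $h\|\nabla v_0^h\|_{L^2}^2\le1$. Given $(\tilde v,\tilde\chi)$ at time $jh$, choose minimizing pairs $(\chi_\tau,\mu_\tau)$, measurably in $\tau\in(0,h]$, and write $(\chi,\mu)$ for the pair with $\tau=h$. The Lax--Milgram lemma gives $v\in H^1_\sigma$ such that
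\begin{equation}\label{dns}
\int_\Omega\Bigl(\frac{v-\tilde v}h+\tilde v\cdot\nabla v+\chi\nabla\mu\Bigr)\cdot\varphi+\nu(\chi)Dv:D\varphi\,dx=0\quad\text{for all }\varphi\in H^1_\sigma .
\end{equation}
At time $jh+\tau$ we set $(v^h,\chi^h,\mu^h)=(v,\chi,\mu)$, and we define De Giorgi's interpolants by $(\bar\chi^h,\bar\mu^h)=(\chi_\tau,\mu_\tau)$. For the Mullins--Sekerka flow all velocities are zero and \eqref{dns} is omitted.

\begin{proposition}\label{apriori}
Each step satisfies
\begin{gather}
\En(\chi)+\frac h2\|\nabla\mu\|_{L^2}^2+\frac12\int_0^h\|\nabla\mu_\tau\|_{L^2}^2\,d\tau\le\En(\tilde\chi)+\int_0^h\!\!\int_\Omega\tilde\chi\tilde v\cdot\nabla\mu_\tau\,dx\,d\tau,\label{e1}\\
\frac12\|v\|_{L^2}^2+h\int_\Omega\nu(\chi)|Dv|^2\le\frac12\|\tilde v\|_{L^2}^2-h\int_\Omega\chi v\cdot\nabla\mu .\label{e2}
\end{gather}
For small $h$, the functions $v^h$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, the functions $\chi^h,\bar\chi^h$ in $L^\infty(0,T;BV)$, and $\mu^h,\bar\mu^h$ in $L^2(0,T;H^1)$. Moreover $\|\chi^h-\bar\chi^h\|_*\le C\sqrt h$.
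\end{proposition}

\begin{proof}
Up to a constant, $F^\tau$ is the Moreau--Yosida functional of $\En+(\cdot-\tilde\chi,b)_*$. De Giorgi's identity \cite[Theorem 3.1.4]{AGS} therefore reads
\[
\En(\chi)+(\chi-\tilde\chi,b)_*+\frac{\|\chi-\tilde\chi\|_*^2}{2h}+\int_0^h\frac{\|\chi_\tau-\tilde\chi\|_*^2}{2\tau^2}\,d\tau=\En(\tilde\chi).
\]
Inserting \eqref{dms} and $(\Delta\mu_\tau,b)_*=\int\tilde\chi\tilde v\cdot\nabla\mu_\tau$ gives \eqref{e1}. Taking $\varphi=v$ in \eqref{dns} gives \eqref{e2}. In addition, $F^\tau(\chi_\tau)\le F^\tau(\tilde\chi)\le\En(\tilde\chi)+\frac\tau2\|\tilde v\|_{L^2}^2$. The bounds follow from these three estimates, the inequalities of Young, Korn and Gronwall, and \eqref{dms}.
\end{proof}

\section{Compactness in the Gibbs--Thomson law}\label{s4}

Fix $M>0$ and put $\gamma=\frac15$. We call $(E,u,\eps)$ \emph{admissible} if $E\subset\Omega$ is open with $C^2$ boundary $\Gamma$, if $u\in H^1\cap C^0$, and if
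\[
H+H_\eps=u\ \text{ on }\Gamma,\qquad \Ha(\Gamma)+\|u\|_{H^1}\le M .
\]
Then $(\Omega\setminus\overline E,-u,\eps)$ is admissible too, so the two phases play symmetric roles. Unless stated otherwise, constants in this section depend only on $d$, $K$ and $M$.

\begin{theorem}\label{comp}
Let $(E_k,u_k,\eps_k)$ be admissible. Assume that $\eps_k\to0$, $\omega(E_k,\sqrt{\eps_k})\to0$ and $\chi_{E_k}\to\chi$ in $L^1$. Then $P(\chi_{E_k})\to P(\chi)$, and $\supp|\nabla\chi|$ is an embedded $C^{1,\gamma}$ hypersurface outside a closed $\Ha$-null set.
\end{theorem}

Lemma~\ref{smooth} and a diagonal choice of $\eps_k$ give the form that we shall apply.

\begin{corollary}\label{cor}
The conclusions of Theorem~\ref{comp} hold for minimizing pairs $(\chi_k,\mu_k)$ such that $P(\chi_k)+\|\mu_k\|_{H^1}$ is bounded and $\chi_k\to\chi$ in $L^1$.
\end{corollary}

We first show that every small ball centred on $\Gamma$ contains a definite proportion of points where $\Gamma$ is very flat. We then show that near such a point $\Gamma$ is a single graph.

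\subsection{Area ratios and contact points}

\begin{lemma}\label{area}
There is $r_0>0$ such that
\[
cr^{d-1}\le\Ha(\Gamma\cap B_r(x))\le Cr^{d-1}\qquad\text{for }x\in\Gamma,\ r\le r_0 .
\]
Each such ball contains a ball of radius $cr$ that misses $\Gamma$. Moreover $\|u\|_{L^4(\Gamma)}\le C$.
\end{lemma}

\begin{proof}
Let $x=0$, and let $\phi$ decrease smoothly from $1$ on $[0,\frac12]$ to $0$ on $[1,\infty)$. Put $I(r)=r^{1-d}\int_\Gamma\phi(|y|/r)\,d\Ha$ and $\eta(y)=\phi(|y|/r)y$. Since $\phi'\le0$,
\[
r^dI'(r)\ge-\int_\Gamma\dive_\Gamma\eta\,d\Ha=\delta J_\eps(\chi_E)(\eta)-\int_E\dive(u\eta).
\]
The last integral is $O(r^{d-1/2})$, as $H^1\subset L^6$. In \eqref{dJ}, the region $|z|\le r$ contributes at most $Cr^{1-s}\Ha(\Gamma\cap B_{2r})$, and the region $|z|>r$ at most $Cr^{d-s}$. Thus
\[
I'(r)\ge-Cr^{-s}\bigl(1+I(4r)\bigr).
\]
Because $\Gamma$ is $C^2$, the number $S=\sup_{(0,4r_0]}I$ is finite, and $I(0+)$ is a positive dimensional constant. Integration from $r$ to $r_0$ gives $S\le Mr_0^{1-d}+Cr_0^{1-s}(1+S)$. This bounds $S$ if $r_0$ is small. Integration from $0$ to $r$ gives the lower bound after decreasing $r_0$.

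If every ball of radius $\lambda r$ in $B_r(x)$ met $\Gamma$, the lower bound would give $\Ha(\Gamma\cap B_r(x))\ge c\lambda^{-1}r^{d-1}$. For small $\lambda$ this contradicts the upper bound. The last assertion is the trace inequality for $u^4$.
\end{proof}

We write $\mathcal Mf=\dive\bigl(\nabla f/\sqrt{1+|\nabla f|^2}\bigr)$. The next lemma substitutes for a pointwise bound on $u$.

\begin{lemma}\label{abp}
For $0<\kappa\le1$ there are $C_\kappa,c_\kappa>0$ with the following property. Let $Z=B'_\rho\times I$ be an open cylinder of diameter less than one that meets $\overline E$, in any Cartesian coordinates. Let $a\ge C_\kappa\rho^{-1/2}$, and let $\phi\in C^2(\overline{B'_\rho})$ satisfy $|D^2\phi|\le a$ and $|\nabla\phi|+\kappa a\rho\le10$. Put $\phi_q(x')=\phi(x')+q\cdot x'$. Let $A$ be the set of points that maximize $x_d-\phi_q(x')$ over $\overline E\cap\overline Z$ for some $|q|\le\kappa a\rho$.

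If $A\subset Z$ and $H_\eps\ge-a$ on $A$, then there is $A_0\subset A\subset\Gamma$ with
\[
\Ha(A_0)\ge c_\kappa\rho^{d-1},\qquad H_\eps\le\mathcal M\phi_q+C_\kappa\rho^{-1/2}\ \text{ on }A_0 .
\]
\end{lemma}

\begin{proof}
Near $x\in A$, the set $E$ is the subgraph of a $C^2$ function $f$. At $x'$ we have $q=\nabla f-\nabla\phi$ and $D^2f\le D^2\phi$. Hence
\[
c\operatorname{tr}(D^2\phi-D^2f)\le\mathcal M\phi_q-\mathcal Mf=\mathcal M\phi_q+u-H_\eps\le Ca+|u| .
\]
In particular $H_\eps\le\mathcal M\phi_q+|u|$ on $A$. The map $x\mapsto q$ sends $A$ onto a ball of radius $\kappa a\rho$. For $0<L\le a$, the area formula and the $L^4$ bound give
\[
(\kappa a\rho)^{d-1}\le C\int_A(a+|u|)^{d-1}d\Ha\le Ca^{d-1}\bigl(\Ha(A\cap\{|u|\le L\})+L^{-4}\bigr).
\]
Choose $L=C_\kappa\rho^{-1/2}$ with $C_\kappa$ large, and put $A_0=A\cap\{|u|\le L\}$. The claim follows since $\rho^2\le\rho^{d-1}$.
\end{proof}

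We say that $E$ is \emph{flat at $(x,t)$} if there is a unit vector $e$ such that $B_t(x)\cap\{(y-x)\cdot e<-t^{1+\gamma}\}$ lies in $E$ and $B_t(x)\cap\{(y-x)\cdot e>t^{1+\gamma}\}$ misses $\overline E$.

\begin{lemma}\label{flat}
If $r_0$ is small enough, then for every $r\le r_0$ there is $t_0>0$, and for every $t_1\in(0,t_0)$ there is $\eps_0>0$, such that the following holds. If $\eps\le\eps_0$ and $x_0\in\Gamma$, there is a set $A_0\subset\Gamma\cap B_{3r}(x_0)$ with $\Ha(A_0)\ge cr^{d-1}$ such that $E$ is flat at $(y,t)$ whenever
\[
y\in\Gamma,\qquad\dist(y,A_0)<t_1,\qquad t_1\le t\le t_0 .
\]
\end{lemma}

\begin{proof}
\underline{Step 1}: Contact points. Enlarge the ball given by Lemma~\ref{area}, keeping its centre, until it touches $\Gamma$. Its radius is then $\rho\in[cr,r]$. By symmetry we may assume that it lies outside $E$. Choose coordinates in which it is $B_\rho(\rho e_d)$ and $0\in\Gamma$. In $Z=B'_{\rho/2}\times(-\frac\rho2,\frac\rho2)$ we have $\overline E\subset\{x_d\le|x'|^2/\rho\}$.

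We apply Lemma~\ref{abp} with $\phi=2|x'|^2/\rho$, $a=4/\rho$ and $|q|\le\frac1{10}$. Every maximizer $x$ satisfies $|x'|\le\rho/10$ and $|x_d|\le\rho/100$. Let $G_x$ be the tangent half-space of $E$ at $x$. Then
\begin{equation}\label{par}
\dist(y,G_x)\le C|y-x|^2/r\qquad\text{for }y\in\overline E\cap B_{\rho/4}(x),
\end{equation}
and so $\int_{E\setminus G_x}K_\eps(y-x)\,dy\le Cr^{-s}$. By \eqref{bal}, $H_\eps(x)\ge-a$ if $r_0$ is small. The lemma provides a set $A_0$ of measure at least $cr^{d-1}$ on which $H_\eps\le C/r$. Using \eqref{bal} again, together with the lower bound in \eqref{K}, we obtain
\begin{equation}\label{def}
|(G_x\setminus E)\cap B_t(x)|\le Ct^{d+s}/r+C\eps^d\qquad\text{for }x\in A_0,\ t\le r_K .
\end{equation}

\underline{Step 2}: Volume density. For $t=c'r^{1/s}$ with $c'$ small, and for $\eps\ll t$, \eqref{def} gives $|E\cap B_t(x)|\ge ct^d$. The other phase contains a ball of radius $cr$. The point $x_0$ and the radius $r$ were arbitrary. Hence, for $y\in\Gamma$ and $\varrho\le r_0$,
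\begin{equation}\label{dens}
\min\bigl\{|B_{4\varrho}(y)\cap E|,\,|B_{4\varrho}(y)\setminus E|\bigr\}\ge c\varrho^{d/s}\qquad\text{if }\eps\le c\varrho^{1/s}.
\end{equation}

\underline{Step 3}: Flatness. Let $x\in A_0$, $t\in[t_1,2t_0]$ and $4\varrho=t^{1+\gamma}/8$. Suppose that a point of $\Gamma\cap G_x\cap B_t(x)$ has distance at least $4\varrho$ from $\partial G_x$. Then \eqref{def} and \eqref{dens} yield
\[
ct^{(1+\gamma)d/s}\le Ct^{d+s}/r+C\eps^d .
\]
Since $s(1+s/d)>\frac54>1+\gamma$, this is impossible if first $t_0$ and then $\eps_0$ are small. The convex set of points of $G_x\cap B_t(x)$ at depth greater than $4\varrho$ therefore misses $\Gamma$. By \eqref{def} it lies in $E$. In view of \eqref{par}, the sets $E$ and $G_x$ agree in $B_t(x)$ outside the slab of half-width $t^{1+\gamma}/8$ around $\partial G_x$.

Now let $y\in\Gamma$ with $|y-x|<t_1\le t\le t_0$. Then $B_t(y)\subset B_{2t}(x)$, and $y$ is within $t^{1+\gamma}/8$ of $\partial G_x$. As $2^{1+\gamma}+1<8$, the set $E$ is flat at $(y,t)$.
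\end{proof}

\subsection{Improvement of flatness}
The next proposition makes no assumption on the number of sheets in the slab.

\begin{proposition}\label{improve}
There are $\theta\in(0,1)$ and $r_1>0$ with the following property. Let $r\le r_1$, $\eps\le r^{3/2}$ and $x\in\Gamma$. If $E$ is flat at $(x,t)$ for all $t\in[r,\sqrt r]$, then it is flat at $(x,t)$ for all $t\in[\theta^2r,\theta r]$.
\end{proposition}

\begin{proof}
The number $\theta$ depends only on $d$ and is fixed in Step 3. Suppose that the assertion fails along a sequence of admissible triples with $r=r_k\to0$. We mostly omit the index $k$ and pass to subsequences without comment. Constants may depend on the sequence, but not on $k$.

Let $x=0$ and $\delta=r^{1+\gamma}$, and let $e_d$ be the direction of flatness at scale $r$. For $|x'|\le r/2$ define
\[
f^+(x')=\max\{|t|\le\tfrac r2\text{-heights }t:(x',t)\in\overline E\},\quad f^-(x')=\min\{|t|\le\tfrac r2\text{-heights }t:(x',t)\notin E\},
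\]
the extrema being taken over $t\in[-\frac r2,\frac r2]$. Then $-\delta\le f^-\le f^+\le\delta$, and $f^+$ and $-f^-$ are upper semicontinuous. The two graphs lie in $\Gamma$ and enclose $\Gamma$ in this cylinder.

Let $Y\in\Gamma\cap B_{r/2}$. On the annulus $t\le|y-Y|\le2t$, where $r\le8t\le\sqrt r$, take the half-space through $Y$ in the direction of flatness at scale $8t$. In that annulus it differs from $E$ by volume $O(t^{d+\gamma})$. Summing over dyadic $t$, we find a set $G$, balanced at $Y$, with
\begin{equation}\label{tail}
\int_{(E\triangle G)\setminus B_{r/8}(Y)}K(y-Y)\,dy\le C(r^{\gamma-s}+r^{-s/2})\le C\delta r^{-1-s}.
\end{equation}

\underline{Step 1}: Estimates at intermediate scales. Let $\delta\le\rho\le r/100$, and put $\delta_\rho=\delta(\rho/r)^{1/2}$ and $a=\delta_\rho/\rho^2$. Then
\begin{equation}\label{small}
a\rho\le r^{\gamma/2}\to0,\qquad\rho^{-1/2}/a\le r^{1/2-\gamma}\to0 .
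\end{equation}
Let $X\in\Gamma$ with $|X'|\le r/4$ and $|X_d|\le\delta$, and assume that
\begin{equation}\label{cone}
g_k(\xi):=\frac{f^+(X'+\rho\xi)-X_d}{\delta_\rho}\le C(1+|\xi|^{1/2})
\end{equation}
wherever $g_k$ is defined. Note that $g_k(0)\ge0$. We claim:
\begin{enumerate}
\item[(a)] Any upper limit $g^+$ of $g_k$ is subharmonic in $\{|\xi|<10\}$.
\item[(b)] If $\rho/r\to0$, there are $\hat X\in\Gamma$ and a set $G$, balanced at $\hat X$, with
\[
|\hat X'-X'|\le C\rho,\quad|\hat X_d-X_d|\le C\delta_\rho,\quad\int_{G\setminus E}K_\eps(y-\hat X)\,dy\le Ca .
\]
In $B_{r/8}(\hat X)$, the set $G$ consists of pieces of lower half-spaces through $\hat X$ whose slopes are $o(1)$.
\end{enumerate}

Let $\phi$ be smooth on a fixed closed ball $B$ with $X'+\rho B\subset\{|x'|\le3r/8\}$. Suppose that, for all $q$ in a fixed neighbourhood of $0$ and all large $k$, the function $g_k-\phi-q\cdot\xi$ attains its maximum over $B$ only in the concentric ball of half the radius. Suppose also that these maxima are bounded below. Let $Y\in\Gamma$ be the point on the graph of $f^+$ over a maximizer.

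We choose $G$ as the tangent half-space at $Y$ in a ball $B_{c\rho}(Y)$, as $\{y_d<Y_d\}$ in the rest of $B_{r/8}(Y)$, and as in \eqref{tail} outside. In the first region $E$ lies below a tangent paraboloid of opening $Ca$. In the second region it lies below $Y_d+C\delta_\rho(|y-Y|/\rho)^{1/2}$, by \eqref{cone}. Therefore
\begin{align*}
\int_{E\setminus G}K_\eps(y-Y)\,dy&\le C\int_0^\rho at^{-s}\,dt+C\int_{c\rho}^\infty\delta_\rho(t/\rho)^{1/2}t^{-2-s}\,dt+C\delta r^{-1-s}\\
&\le Ca\rho^{1-s}=o(a).
\end{align*}
By \eqref{bal} and \eqref{small}, Lemma~\ref{abp} applies to $\delta_\rho\phi((x'-X')/\rho)$, whose gradient tends to zero. It yields a maximizer $\xi_k$ whose point $Y$ satisfies
\begin{equation}\label{visc}
0\le2\int_{G\setminus E}K_\eps(y-Y)\,dy\le H_\eps(Y)+o(a)\le a\bigl(\Delta\phi(\xi_k)+o(1)\bigr).
\end{equation}

If $g^+-\phi$ has a finite strict local maximum at $\xi_0$, our suppositions hold on every small ball $B$ centred at $\xi_0$. Thus $\Delta\phi(\xi_0)\ge0$, which proves (a). For (b), take $\phi=|\xi|^2$ on a large ball and use \eqref{cone} and $g_k(0)\ge0$. The symmetric statements hold for $f^-$.

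\underline{Step 2}: The extreme sheets coincide in the limit. Let $F^+$ be the upper limit of $f^+(r\,\cdot)/\delta$, and $F^-$ the lower limit of $f^-(r\,\cdot)/\delta$. Suppose that $F^+(\xi_0)>F^-(\xi_0)$ for some $|\xi_0|<\frac1{10}$. With a large constant $L\ge20$, maximize
\[
f^+(x')-f^-(y')-\delta L\Bigl(\frac{|x'-y'|}r\Bigr)^{1/2}-200\,\delta\Bigl|\frac{x'}r-\xi_0\Bigr|^2
\]
over $|x'|,|y'|\le r/2$. The maximum is at least $c\delta$. Let $X=(X',f^+(X'))$ and $Y=(Y',f^-(Y'))$ realize it. Then
\[
X_d-Y_d\ge c\delta,\qquad|X'|\le r/5,\qquad|X'-Y'|\le4r/L^2\le r/100 .
\]
Put $\rho=\max\{|X'-Y'|,\delta\}$. Varying $x'$ alone shows that \eqref{cone} holds at $X$. Varying $y'$ alone gives its analogue for $f^-$ at $Y$.

\emph{Case 1: $\rho=|X'-Y'|$.} Let $g^+$ and $g^-$ be the limits from Step 1 at $X$ and $Y$. Then $g^+$ is subharmonic, $g^-$ is superharmonic, and $g^+(0)\ge0\ge g^-(0)$. Let $e=\lim(X'-Y')/\rho$. We divide the maximality inequality by $\delta_\rho$ and use $200(\rho/r)^{3/2}\le1$. For some vector $q$ this gives
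\[
g^+(\xi)-g^-(\zeta)\le L\bigl(|e+\xi-\zeta|^{1/2}-1\bigr)+q\cdot\xi+|\xi|^2 .
\]
Take $\zeta=\xi-2(\xi\cdot e)e$ and average over $|\xi|=\frac14$. The left side has nonnegative mean. By strict concavity, the mean of $(1+2\xi\cdot e)^{1/2}-1$ is a negative number that depends only on $d$. This is a contradiction if $L$ is large.

\emph{Case 2: $\rho=\delta$.} Now $\delta_\rho=o(\delta)$ and $a=\delta^{-1}r^{\gamma/2}$. Let $\hat X$ and $\hat Y$ be given by (b) and its symmetric version. Consider the ball $U$ with centre $(X',\frac12(X_d+Y_d))$ and radius $\frac14(X_d-Y_d)$. For large $k$ it lies below the half-space boundaries at $\hat X$ and above those at $\hat Y$. Hence
\[
\int_{U\setminus E}K_\eps(y-\hat X)\,dy+\int_{U\cap E}K_\eps(y-\hat Y)\,dy\le Ca .
\]
The points of $U$ have distance comparable to $\delta$ from $\hat X$ and $\hat Y$, and $\eps=o(\delta)$. So the left side is at least $c\delta^{-s}$, and we conclude that $r^{(1+\gamma)(1-s)}\le Cr^{\gamma/2}$. This is false as $r\to0$, because $(1+\gamma)(1-s)\le\frac6{100}<\frac\gamma2$.

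\underline{Step 3}: Conclusion. By Step 2, $F^+=F^-=:F$ in $B'_{1/10}$. Both $f^\pm(r\,\cdot)/\delta$ therefore converge to $F$ locally uniformly there. Statement (a), with $X=0$ and $\rho=r/100$, shows that $F$ is harmonic. Since $|F|\le1$ and $F(0)=0$,
\[
|F(\xi)-\nabla F(0)\cdot\xi|\le C_d|\xi|^2\qquad\text{for }|\xi|\le\tfrac1{20}.
\]
Fix $\theta\le\frac1{20}$ with $C_d\theta^{1-\gamma}\le\frac12$. For large $k$ and all $\tau\in[\theta^2,\theta]$, both graphs are within distance $\delta\tau^{1+\gamma}=(\tau r)^{1+\gamma}$ of the plane $x_d=(\delta/r)\nabla F(0)\cdot x'$ over $B'_{\tau r}$. So $E$ is flat at $(0,\tau r)$, contrary to our assumption.
\end{proof}

\subsection{Proof of Theorem~\ref{comp}}
It suffices to prove the assertion for a subsequence of any given subsequence. We may thus assume that $\Ha\lfloor\Gamma_k$ converges to a measure $\vartheta$. Let $S=\supp\vartheta$. By Lemma~\ref{area}, $\vartheta(B_r(x))$ is comparable to $r^{d-1}$ for $x\in S$ and $r\le r_0$. Hence $\vartheta$ is comparable to $\Ha\lfloor S$. Call $x\in S$ \emph{regular} if, near $x$, the set $S$ is a $C^{1,\gamma}$ graph and $\vartheta=|\nabla\chi|$. The regular points form a relatively open set $S_{\rm reg}$.

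Fix $x_0\in S$ and $r\le r_0$. Take $t_0$ from Lemma~\ref{flat}, a small $r_2\le\min\{r_1,t_0^2\}$, and $t_1=\theta r_2$. For large $k$, apply that lemma at points of $\Gamma_k$ converging to $x_0$, and call the resulting sets $A_k$. The set $A$ of limit points of sequences $x_k\in A_k$ is compact, lies in $S\cap\overline{B_{3r}(x_0)}$, and satisfies $\vartheta(A)\ge cr^{d-1}$. We show that $A\subset S_{\rm reg}$.

Let $A_k\ni x_k\to x$ along a subsequence, and let $y\in\Gamma_k\cap B_{t_1}(x_k)$. The set $E_k$ is flat at $(y,t)$ for $t\in[\theta r_2,\sqrt{r_2}]$. Iterating Proposition~\ref{improve} extends this to all $t\in[\ell_k,\sqrt{r_2}]$, where $\ell_k=\eps_k^{2/3}$. Let $e(y,t)$ be the corresponding directions. Comparing the slabs in nested balls of comparable radii and summing, we obtain
\[
|e(y,t)-e(y,\ell_k)|\le Ct^\gamma,\qquad|e(y,t)-e(\tilde y,t)|\le Ct^\gamma\ \text{ if }|y-\tilde y|\le t\le\tfrac12\sqrt{r_2},
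\]
for any two such points $y,\tilde y$. In $B_{\ell_k}(y)$ the normal of $\Gamma_k$ oscillates by at most $\omega(E_k,\sqrt{\eps_k})=o(1)$. So $\chi_{E_k}$ is monotone there in all directions $e$ with $e\cdot n(y)\ge o(1)$, and $\Gamma_k$ is a single graph of slope $o(1)$. Hence $e(y,\ell_k)=-n(y)+o(1)$, uniformly in $y$. Altogether,
\[
|n(y)-n(\tilde y)|\le C|y-\tilde y|^\gamma+o(1)\qquad\text{on }\Gamma_k\cap B_{t_1}(x_k).
\]
By the same monotonicity argument, $E_k$ is the subgraph of a single $C^1$ function in a fixed neighbourhood of $x$. By the Arzel\`a--Ascoli theorem these functions subconverge in $C^1$ to a $C^{1,\gamma}$ function. So $x$ is regular.

We have shown that $\vartheta(S_{\rm reg}\cap B_{4r}(x_0))\ge c\,\vartheta(B_{4r}(x_0))$ for all $x_0\in S$ and all small $r$. The differentiation theorem for Radon measures gives $\vartheta(S\setminus S_{\rm reg})=0$. Consequently $\Ha(S\setminus S_{\rm reg})=0$. Since $|\nabla\chi|\le\vartheta$, we also get $\vartheta=|\nabla\chi|$. \qed

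\section{Passing to the limit in the time-discrete solutions}\label{s5}

\subsection{Convergence in the bulk equations}
This part is as in \cite[Section 4]{AR}. By \eqref{dms}, \eqref{dns} and Proposition~\ref{apriori}, the difference quotients in time of $\chi^h$ are bounded in $L^2(0,T;H^{-1})$, and those of $v^h$ in $L^{4/3}(0,T;(H^1_\sigma)^*)$. The compactness theorem of \cite{Si} gives a sequence $h\to0$ such that
\begin{gather*}
v^h\to v,\quad\chi^h\to\chi,\quad\bar\chi^h\to\chi\qquad\text{in }L^2(\Omega_T),\\
v^h\rightharpoonup v,\quad\mu^h\rightharpoonup\mu,\quad\bar\mu^h\rightharpoonup\bar\mu\qquad\text{in }L^2(0,T;H^1).
\end{gather*}
The functions $v^h(\cdot-h)$ and $\chi^h(\cdot-h)$ have the same strong limits. Summation by parts in \eqref{dns} and \eqref{dms} gives \eqref{ns} and \eqref{ms}. We may assume that the strong convergences also hold at almost every time.

\subsection{Convergence in the Gibbs--Thomson law}
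For $N>0$ let $I_N^h=\{t:\|\mu^h(t)\|_{H^1}\le N\}$. By Corollary~\ref{cor},
\[
1_{I^h_N}(t)\,\bigl|P(\chi^h(t))-P(\chi(t))\bigr|\to0\qquad\text{for almost every }t .
\]
The perimeters are uniformly bounded, and $|(0,T)\setminus I^h_N|\le C/N^2$. Dominated convergence, followed by $N\to\infty$, gives \eqref{ec}. The same argument applies to $\bar\chi^h$. By Fatou's lemma, $\liminf_h\|\mu^h(t)\|_{H^1}<\infty$ for almost every $t$, so Corollary~\ref{cor} also gives assertion (4).

After a further extraction, the perimeters converge at almost every time. Multiply the discrete identity \eqref{gt} by a smooth function of $t$ and integrate. The left side converges by Reshetnyak's theorem, the continuity of $\delta J$, and dominated convergence. The right side converges by the strong convergence of $\chi^h$ and the weak convergence of $\mu^h$. Using a countable dense set of fields $\eta$, we obtain assertion (2). Likewise, \eqref{gt} holds for $(\chi,\bar\mu)$.

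\subsection{The energy inequality}
We first show that, for almost every $t$,
\begin{equation}\label{orth}
\|\nabla\bar\mu\|_{L^2}\ge\|\nabla\mu\|_{L^2},\qquad\int_\Omega\chi v\cdot\nabla\bar\mu=\int_\Omega\chi v\cdot\nabla\mu .
\end{equation}
Let $w=\bar\mu(t)-\mu(t)$. Subtracting the two Gibbs--Thomson laws gives $\nabla(\chi w)=\chi\nabla w$. So $\chi w$ and $(1-\chi)w$ belong to $H^1$. The second relation in \eqref{orth} now follows from $\dive v=0$.

By \eqref{ms}, at almost every $t$ the curve $\chi$ is differentiable in $H^{-1}$, with derivative $\Delta\mu-\dive(\chi v)$. Let $0\le\psi\in H^1$ vanish almost everywhere in one of the two phases at such a time $t$. Since $0\le\chi\le1$, the function $\tau\mapsto\int\chi(\tau)\psi$ has an extremum at $\tau=t$. Moreover $\int\chi(t)v(t)\cdot\nabla\psi=0$. Therefore $\int\nabla\mu(t)\cdot\nabla\psi=0$. Applying this to the positive and negative parts of $\chi w$ and $(1-\chi)w$ gives $\int\nabla\mu\cdot\nabla w=0$. This proves the first relation in \eqref{orth}.

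Now add \eqref{e1} and \eqref{e2}, and sum over the steps between $t_1$ and $t_2$. The energies converge at almost all times and at $t=0$, and the dissipation terms are lower semicontinuous. The coupling terms converge to $\int_{t_1}^{t_2}\!\int_\Omega\chi v\cdot\nabla(\bar\mu-\mu)$. With \eqref{orth} we arrive at \eqref{ei}. The Mullins--Sekerka case is contained in these arguments with $v=0$. This completes the proof of Theorem~\ref{main}. \qed

\appendix
\section{Rough Potentials in the Plane}

Let $d=2$ and $K=0$. For $g\in C^0(\Omega)$ we replace \eqref{m5} by $H=\mu+g$. This amounts to replacing $J(\chi)$ by $-\int g\chi$, and $\delta J(\chi)(\eta)$ by $\int g\,\eta\cdot d\nabla\chi$.

We call $g$ \emph{rough} if, for every $u\in H^1(\Omega)$ and every Lipschitz graph over a coordinate axis, $g$ and the trace of $u$ agree only on a set of length zero. Let $c^\alpha$ be the closure of $C^\infty(\Omega)$ in $C^\alpha(\Omega)$.

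\begin{theorem}\label{rough}
If $g$ is rough, then Theorem~\ref{main} holds with these replacements. For $0\le\alpha<\frac12$, the rough functions form a dense $G_\delta$ subset of $c^\alpha$.
\end{theorem}

Generic prescribing functions are used to a related end in min-max theory \cite{ZZ}. Here the unknown $\mu$ can compensate any smooth $g$, which is why we need roughness.

\begin{proof}
\underline{Step 1}: Existence. Only Corollary~\ref{cor} needs a new proof. The argument of Lemma~\ref{smooth} shows that minimizers are almost minimizers of the perimeter. Their curvature $\mu_k+g$ is continuous, so their boundaries $\Gamma_k$ are embedded $C^2$ curves. The proof of Lemma~\ref{area} applies and bounds $\int_{\Gamma_k}H^2$.

A component of $\Gamma_k$ either has total curvature at least $2\pi$, or is not contractible and has length at least one. The lengths of the components are thus bounded below, and their number is bounded. Along a subsequence $\mu_k\rightharpoonup u$ in $H^1$, and the constant speed parametrizations converge in $C^1$ and weakly in $H^2$.

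The limit curves cannot cross transversally. Near any point, $\Gamma_k$ therefore consists of ordered graphs that converge to graphs $f_1\le\dots\le f_N$. The phases alternate between them, and the traces of $\mu_k$ converge. Hence, with a fixed sign,
\[
\mathcal Mf_i=\pm(-1)^i(u+g)(\cdot,f_i).
\]
Almost everywhere on $\{f_i=f_{i+1}\}$ the left sides for $i$ and $i+1$ agree, so $g=-u$ there. As $g$ is rough, these sets are null. The multiple points of the limit curves thus form a closed null set, outside which the curves are embedded and $C^{1,1/2}$. No cancellation occurs in the limit of $\nabla\chi_k$, so $P(\chi)$ equals the total length $\lim P(\chi_k)$.

\underline{Step 2}: A rough function. Let $n_j=2^{j^2}$, and let $i(j)=1$ for odd $j$ and $i(j)=2$ for even $j$. The lacunary series
\[
W(x)=\sum_{j\ge1}n_j^{-1/2}\cos(2\pi n_jx_{i(j)})
\]
belongs to $C^{1/2}\subset c^\alpha$. Consider a Lipschitz graph over the $x_1$-axis; the other case is symmetric. Let $w(x_1)$ be the restriction of $W$ to this graph. For odd $j$ and $\tau_j=1/(2n_j)$ we have, uniformly,
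\[
w(x_1+\tau_j)-w(x_1)=-n_j^{-1/2}\bigl(2\cos(2\pi n_jx_1)+o(1)\bigr).
\]
For any bounded measurable set $Z\subset\R$ it follows that
\[
n_j\int_{Z\cap(Z-\tau_j)}|w(\cdot+\tau_j)-w|^2\to2|Z| .
\]
For the trace of an $H^1$ function, which is locally in $H^{1/2}$, the same expression tends to zero. So $W$ is rough. Then $g_0+\lambda W$ is rough for all smooth $g_0$ and all $\lambda\ne0$, which gives density.

\underline{Step 3}: Category. Let $\mathcal B_n$ be the set of $g$ that agree with some $u$, $\|u\|_{H^1}\le n$, on a part of an $n$-Lipschitz graph over a unit interval whose projection has measure at least $1/n$. For a uniformly convergent sequence in $\mathcal B_n$, the graphs subconverge uniformly, and the traces subconverge in $L^2$. Hence $\mathcal B_n$ is closed. The rough functions are the complement of $\bigcup_n\mathcal B_n$.
\end{proof}

\begin{remark}
The compactness in Step 1 fails for some smooth $g$ that are arbitrarily small in any $C^k$ norm. Let $f\ge0$ be small, smooth and periodic, and let its zero set in $\R/\mathbb Z$ be a proper interval. Put $g(x)=-\mathcal Mf(x_1)$. The sets $\{|x_2|<f(x_1)+\delta\}$ are classical equilibria with $\mu=0$ and $v=0$. Their limit as $\delta\to0$ has two cusps joined by a hidden segment. The first variation of its perimeter has point masses at the cusps, so the limit is not a $BV$ solution.
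\end{remark}

\begin{thebibliography}{99}
\bibitem{L} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.}, 1:101--111, 1990.
\end{thebibliography}

\end{document}
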